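\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rad}{\stackrel{\mathrm{d}}{\to}}
\DeclareMathOperator{\var}{var}

\title{Gaussian fluctuations of nearest-neighbor entropy estimators\\ for arbitrary multidimensional densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

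\begin{abstract}
The fluctuations of the $k$th nearest-neighbor estimators of R\'enyi, Tsallis and Shannon entropy are studied for an arbitrary density $f$ in $\RR^m$, with no assumption of smoothness, boundedness or regular support. One integrability condition is shown to be necessary and sufficient for the variance to have its natural asymptotic value, and to imply a central limit theorem about the mean. For Shannon entropy the condition is that $\log f(X)$ and $\log(1+\|X\|)$ be square integrable. For an order $q>1$ it is that $f^{2q-1}$ be integrable. Under the same condition, averaging over neighbors of rank comparable to any $k_N\to\infty$, $k_N=o(N)$, brings the variance down to the information bound, whereas a single increasing rank can fail even for a uniform density. For normal and Student laws we obtain efficient estimators, in every dimension, at all orders $q\neq0$ for which the information bound is finite.
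\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^m$ whose law $\mu$ has a Lebesgue density $f$, and let $X_1,\dots,X_N$ be independent copies of $X$. For $q\ne1$, the R\'enyi entropy $H_q^*=(\log I_q)/(1-q)$ and the Tsallis entropy $H_q=(1-I_q)/(q-1)$ are functions of
\begin{equation}
I_q=\int_{\{f>0\}}f^q(x)\,dx ,
\end{equation}
while $q=1$ corresponds to the Shannon entropy $H_1=-\Ex\log f(X)$. Kozachenko and Leonenko \cite{KL} estimated $H_1$ from the distances between neighboring observations. Leonenko, Pronzato and Savani \cite{LPS} constructed the corresponding $k$th nearest-neighbor estimators $\hat I_{N,k,q}$ of $I_q$ and studied them together with the estimator $\hat H_{N,k,1}$ of $H_1$. Much of the appeal of these estimators comes from the fact that their consistency needs no smoothness; see \cite{LPS}, the corrections in \cite{LP,PY11}, and Devroye and Gy\"orfi \cite{DG}. Four second-order questions were left open in \cite{LPS}: conditions for asymptotic normality, the covariance term in the mean-squared error, the effect of letting $k$ grow with $N$, and $\sqrt N$-consistency.

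The answers obtained since then rest, to our knowledge, on regularity of $f$. Penrose and Yukich \cite{PY13} prove variance asymptotics and central limit theorems when $f$ is bounded away from zero and infinity on a regular compact support. Delattre and Fournier \cite{DF} treat $\hat H_{N,1,1}$ for unbounded supports, under conditions on the local behavior of $f$. Berrett, Samworth and Yuan \cite{BSY} show that weighted estimators of $H_1$ with $k\to\infty$ are efficient over classes of smooth densities, and Berrett and Samworth \cite{BS} extend this to $I_q$ and to two-sample functionals. In the last two papers smoothness is used for the variance as well as for the bias, and it restricts the admissible $k$. Rates of normal approximation are derived by stabilization methods in \cite{CS,SBP}.

We show that the fluctuations are governed by integrability alone, and we identify the exact requirement. For Shannon entropy the result reads as follows. If
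\begin{equation}\label{logmom}
\Ex\log^2f(X)<\infty\quad\text{and}\quad\Ex\log^2(1+\|X\|)<\infty ,
\end{equation}
then $\sqrt N(\hat H_{N,k,1}-\Ex\hat H_{N,k,1})$ is asymptotically normal, and its variance tends to $\var[\log f(X)]+\chi$, where $\chi$ depends only on $k$ and $m$. For every other density, $N\var\hat H_{N,k,1}\to\infty$. We prove a necessary and sufficient condition for the variance asymptotics at every order $q<1+k/2$. The same condition gives the efficient variance to estimators that average over many ranks of neighbors, for all $k_N\to\infty$ with $k_N=o(N)$, and this statement is false without averaging.

Section~\ref{S:motivation} introduces the condition and the quantities to be compared with the variance. Section~\ref{S:main} contains the theorems. They are applied in Section~\ref{S:examples} to normal, Student and irregular densities. Section~\ref{S:further} describes the origin of the tools and the limits of the results. All proofs are in Section~\ref{S:proofs}.

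\section{Properties, motivation and applications}\label{S:motivation}

\subsection{Smoothing over balls of given mass}

All orders can be handled together by putting
\[
\varphi(z)=\begin{cases}z^{1-q},&q\ne1,\\ \log z,&q=1,\end{cases}
\qquad a(x)=\varphi\bigl(1/f(x)\bigr),\qquad\theta=\Ex a(X).
\]
Thus $\theta$ is $I_q$ or $H_1$, and $\Ex a^2(X)=I_{2q-1}$ for $q\ne1$. Let $\SB(x,r)$ be the closed Euclidean ball and $V_m$ the volume of $\SB(0,1)$. For $0<t<1$ define
\[
r_t(x)=\min\{r:\mu[\SB(x,r)]=t\},\qquad
f_t(x)=\frac{t}{V_mr_t^m(x)},\qquad a_t(x)=\varphi\bigl(1/f_t(x)\bigr).
\]
The function $f_t$ is the population version of a nearest-neighbor density estimate. Call $x$ \emph{regular} if it is a Lebesgue point of $f$ with $f(x)>0$. Then $\mu$-almost every $x$ is regular, and at such points $a_t(x)\to a(x)$ as $t\to0$. Our condition is that this convergence also hold in quadratic mean:
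\begin{equation}\tag{C}
a\in L_2(\mu)\quad\text{and}\quad a_t\to a\ \text{ in }L_2(\mu)\text{ as }t\to0 .
\end{equation}

\begin{prop}\label{P:C}
\textup{(i)} For $q>1$, \textup{(C)} is equivalent to $I_{2q-1}<\infty$.

\textup{(ii)} For $q=1$, \textup{(C)} is equivalent to \eqref{logmom}.

\textup{(iii)} For $1/2<q<1$, \textup{(C)} holds if $\Ex\|X\|^r<\infty$ for some $r>2m(1-q)/(2q-1)$.

\textup{(iv)} For any $q<1$, \textup{(C)} holds if $f$ is bounded away from zero on a bounded convex support.
\end{prop}

The exponent in (iii) cannot be lowered; see Section~\ref{S:student}.

\subsection{The information bound and entropy-based tests}

Put
\[
\ell=qa\quad(q\ne1),\qquad \ell=a-1\quad(q=1).
\]
Up to centering, $\ell$ is the efficient influence function of $\theta$, and $\var\ell(X)$ is the local asymptotic minimax bound for $N$ times the mean-squared error \cite{BS,BSY}. For $q=1$ it equals $\var[\log f(X)]$, the shape parameter obtained in \cite{LPS} from the slope of the R\'enyi spectrum.

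Under a covariance constraint, the normal law maximizes $H_1$, and the Student law with $\nu>2$ degrees of freedom maximizes the entropy of order $q=1-2/(m+\nu)$. Goodness-of-fit tests are built on these facts \cite{CELS,LPS}. The mean of the estimator under a specified law can be simulated, so a limit theorem about the mean is useful for such tests even in dimensions where the bias exceeds $N^{-1/2}$.

\section{Main results}\label{S:main}

Write $\rho_j(x,\SY)$ for the $j$th smallest distance from $x$ to the points of $\SY\setminus\{x\}$, and $\SX_N=\{X_1,\dots,X_N\}$. With $\Psi$ the digamma function and $c_k=\Gamma(k)/\Gamma(k+1-q)$, $q<k+1$, let
\begin{equation}\label{T}
T_{N,k}=\frac1N\sum_{i=1}^Ng_k\bigl((N-1)V_m\rho_k^m(X_i,\SX_N)\bigr),\qquad
g_k(z)=\begin{cases}c_kz^{1-q},&q\ne1,\\ \log z-\Psi(k),&q=1.\end{cases}
\end{equation}
This is $\hat I_{N,k,q}$ for $q\neq1$ and $\hat H_{N,k,1}$ for $q=1$. A variable that is not square integrable is assigned infinite variance.

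\subsection{A fixed number of neighbors}

Let $\SP$ be a Poisson process of unit intensity in $\RR^m$. Give its points independent uniform marks in $[0,1]$, and let $\SP_s$ consist of those with marks at most $s$. Define
\[
D=g_k\bigl(V_m\rho_k^m(0,\SP)\bigr)+\sum_{y\in\SP}\Bigl[g_k\bigl(V_m\rho_k^m(y,\SP\cup\{0\})\bigr)-g_k\bigl(V_m\rho_k^m(y,\SP)\bigr)\Bigr],
\]
a sum with finitely many nonzero terms, and
\[
\chi=\chi_{k,m,q}=\int_0^1\var\bigl[\Ex(D\mid\SP_s)\bigr]\,ds .
\]
We shall see that $0<\chi<\infty$ for $q<1+k/2$. Set
\begin{equation}\label{sigma}
\sigma^2=\begin{cases}q^2(I_{2q-1}-I_q^2)+\chi I_{2q-1},&q\ne1,\\ \var[\log f(X)]+\chi,&q=1,\end{cases}
\end{equation}
with $\sigma^2=\infty$ when $a\notin L_2(\mu)$.

\begin{theo}[Asymptotic normality]\label{Th:clt}
Let $k$ be fixed and $q<1+k/2$. For every density satisfying \textup{(C)},
\[
N\var T_{N,k}\to\sigma^2\quad\text{and}\quad\sqrt N\,(T_{N,k}-\Ex T_{N,k})\rad\SN(0,\sigma^2),\qquad N\to\infty .
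\]
\end{theo}

\begin{theo}[Necessity]\label{Th:nec}
Let $k$ be fixed, $q<1+k/2$, and let $f$ be any density.

\textup{(i)} $\liminf_{N}N\var T_{N,k}\ge\sigma^2$.

\textup{(ii)} If $N\var T_{N,k}\to\sigma^2<\infty$, then \textup{(C)} holds.

\textup{(iii)} If $q\ne0$ and $\sqrt N(T_{N,k}-b_N)$ is tight along a subsequence for some constants $b_N$, then $a\in L_2(\mu)$.
\end{theo}

\begin{coro}\label{C:iff}
\textup{(i)} For $1<q<1+k/2$, the sequence $\sqrt N(\hat I_{N,k,q}-b_N)$ has a normal limit for some constants $b_N$ if and only if $I_{2q-1}<\infty$.

\textup{(ii)} For $q=1$, the conclusions of Theorem~\ref{Th:clt} hold under \eqref{logmom}, and otherwise $N\var\hat H_{N,k,1}\to\infty$. When $\Ex\log^2(1+\|X\|)<\infty$, the sequence $\sqrt N(\hat H_{N,k,1}-b_N)$ has a normal limit for some $b_N$ if and only if $\Ex\log^2f(X)<\infty$.
\end{coro}

\begin{rmk}
The range of $q$ is maximal. For $1+k/2\le q<1+k$ and any density, Lemma~\ref{L:beta} below, applied at regular points, shows that the positive summands in \eqref{T} have infinite second moment. Limit theorems for the resulting estimators of $H_q$ and $H_q^*$ follow from Theorem~\ref{Th:clt} by the delta method.
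\end{rmk}

\subsection{An increasing number of neighbors}

The term containing $\chi$ in \eqref{sigma} is the excess over the information bound. To remove it, let $k=k_N$ and consider $T_N^w=\sum_jw_jT_{N,j}$. The weights are deterministic, possibly negative, and satisfy, for a constant $L$,
\begin{equation}\label{W}
\sum_jw_j=1,\qquad|w_j|\le L/k,\qquad w_j=0\ \text{ unless }\ k/L\le j\le k .
\end{equation}
The plain average over $k/2<j\le k$ is an example.

\begin{theo}[Efficiency]\label{Th:eff}
Let $q\in\RR$, $k_N\to\infty$ and $k_N/N\to0$. Under \textup{(C)} and \eqref{W},
\[
N\var\Bigl[T_N^w-\frac1N\sum_{i=1}^N\ell(X_i)\Bigr]\to0 .
\]
Hence $N\var T^w_N\to\var\ell(X)$ and $\sqrt N(T^w_N-\Ex T_N^w)\rad\SN(0,\var\ell(X))$.
\end{theo}

For smooth densities a single increasing rank also has the efficient variance \cite{BSY}. That result does not extend to general densities.

\begin{theo}[Failure without averaging]\label{Th:fail}
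Let $m=1$. For every sequence $k_N\to\infty$ with $k_N/N\to0$ there is a bounded Borel set of length one whose uniform density satisfies
$\limsup_NN\var\hat H_{N,k_N,1}=\infty$.
\end{theo}

\subsection{Standard errors and $\sqrt N$-consistency}

\begin{coro}\label{C:stud}
Under the conditions of Theorem~\ref{Th:clt}, $T_{N,k}\to\theta$ in $L_1$, and $\sigma^2$ is consistently estimated by
\[
(q^2+\chi)\hat I_{N,k,2q-1}-q^2\hat I_{N,k,q}^{\,2}\quad(q\ne1),\qquad s_N^2-\Psi'(k)+\chi\quad(q=1),
\]
where $s_N^2$ is the empirical variance of the summands in \eqref{T}. With $\chi$ replaced by zero, these expressions consistently estimate $\var\ell(X)$.
\end{coro}

By Theorem~\ref{Th:clt}, the mean-squared error of $T_{N,k}$ is $(\Ex T_{N,k}-\theta)^2+\sigma^2/N+o(1/N)$. Regularity of $f$ therefore matters only through the bias, which is determined by the function $\Theta(t)=\Ex a_t(X)$.

\begin{coro}\label{C:center}
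Suppose that \textup{(C)} holds and that, as $t\to0$,
\begin{equation}\label{expansion}
\Theta(t)=\theta+\sum_{l=1}^pd_lt^{\beta_l}+O(t^\beta),\qquad0<\beta_1<\dots<\beta_p\le\tfrac12<\beta .
\end{equation}
If $p=0$, then $\Ex T_{N,k}$ may be replaced by $\theta$ in Theorem~\ref{Th:clt}. For any $p$ there are weights satisfying \eqref{W}, depending only on $k$, $q$ and the $\beta_l$, such that
\[
N\,\Ex(T^w_N-\theta)^2\to\var\ell(X),\qquad\sqrt N(T_N^w-\theta)\rad\SN(0,\var\ell(X))
\]
whenever $k_N\to\infty$ and $k_N=o(N^{1-1/(2\beta)})$.
\end{coro}

\section{Examples}\label{S:examples}

\subsection{Normal and Student distributions}\label{S:student}

For a nondegenerate normal density, $I_{2q-1}$ is finite exactly when $q>1/2$. For a Student density with $\nu>0$ degrees of freedom, it is finite exactly when
\begin{equation}\label{student}
(2q-1)(m+\nu)>m .
\end{equation}
For $1/2<q<1$, \eqref{student} is equivalent to $\nu>2m(1-q)/(2q-1)$, so the exponent in Proposition~\ref{P:C}(iii) is sharp.

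\begin{coro}\label{C:student}
Let $f$ be a nondegenerate normal or Student density with $I_{2q-1}<\infty$. Then \textup{(C)} holds, and so does \eqref{expansion} with $\beta_l=2l/m$ and $p=\lfloor m/4\rfloor$.
\end{coro}

For these laws and $m\le3$, the original estimator with fixed $k>2(q-1)$ is therefore $\sqrt N$-consistent and asymptotically normal about $\theta$. In every dimension, $T_N^w$ with the weights of Corollary~\ref{C:center} and, say, $k_N\sim\log N$ is efficient. This includes the Shannon entropy of the multivariate Cauchy law, which is excluded by the moment assumptions of \cite{BSY}. If $I_{2q-1}=\infty$ and $q\ne0$, no centering makes $\sqrt N\,T_{N,k}$ tight. At the order $q=1-2/(m+\nu)$ used in maximum-entropy tests, \eqref{student} reduces to $\nu>4$, whatever the dimension.

\subsection{Irregular densities}

Let $h$ be a compactly supported density that belongs to every $L_p$, $p<\infty$, and tends to infinity at the origin. Let $(x_j)$ be dense in the unit ball. Then $f=\sum_{j\ge1}2^{-j}h(\cdot-x_j)$ is unbounded on every open subset of that ball, yet it satisfies (C) for all $q>1/2$. So does the uniform density on any bounded set of positive volume, even a nowhere dense one. In contrast, a uniform density on an unbounded set has $\var[\log f(X)]=0$ but may violate the second condition in \eqref{logmom}. A finite information bound is thus not enough when $q=1$.

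\section{Related results and further developments}\label{S:further}

Several of our tools are known. The cone argument goes back to Stone \cite{Stone} and Bickel and Breiman \cite{BB}. Its combination with the Efron--Stein inequality gives variance bounds for entropy estimators; see Biau and Devroye \cite{BD} and Jiao, Gao and Han \cite{JGH}. The latter authors also use maximal inequalities. The description of limiting variances through the cost of adding a point, and Poisson coupling at Lebesgue points, follow Penrose and Yukich \cite{PY01,PY03}. Trinh \cite{Trinh} combines these two ideas to prove central limit theorems for bounded, compactly supported densities under uniform moment conditions. For bounded functions of nearest neighbors we use a theorem of Chatterjee \cite{Ch08}, which makes no regularity assumption but requires high moments and does not determine the variance. Inserting points close to an observation in order to bound fluctuations from below is an idea of Rhee \cite{Rhee}; see also \cite{Ch19}. Cancellation of bias terms by weights is used in \cite{BS,BSY}.

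The results have two limits. First, the general theorems are centered at the mean. Uniform $\sqrt N$-consistency for $\theta$ is impossible without smoothness \cite{BM,HJWW}, so some additional assumption such as \eqref{expansion} is needed for that purpose. Second, for $q\le1$ we prove that (C) is necessary for the variance asymptotics, but from convergence in distribution alone we deduce only that $a\in L_2(\mu)$ (for $q\neq0$). The two-sample divergence estimators of \cite{LPS} also call for further work, since one point of the second sample can be the nearest neighbor of arbitrarily many points of the first.

\section{Proofs}\label{S:proofs}

Throughout, $n=N-1$, and $X,X'$ have law $\mu$ and are independent of each other and of the sample. The letter $C$ denotes constants that do not depend on $N$. We write
\[
z_j(x,\SY)=nV_m\rho_j^m(x,\SY),\qquad z_j(x)=z_j(x,\SX_n),\qquad z_0=\rho_0=0 .
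\]
A sequence $Y_N$ is \emph{square uniformly integrable} (s.u.i.) if $\lim_{A\to\infty}\limsup_N\Ex(|Y_N|-A)_+^2=0$. This property is preserved by sums, domination and conditional expectation. If $Y_N\rad Y$, it is equivalent to $\Ex Y_N^2\to\Ex Y^2<\infty$.

For a function $S$ of finite sets with $S(\SX_N)\in L_2$, the H\'ajek projection and the Efron--Stein inequality \cite[Chapter 3]{BLM} give
\begin{equation}\label{ES}
\var\Ex[S(\SX_n\cup\{X\})\mid X]\le N^{-1}\var S(\SX_N)\le\Ex[S(\SX_n\cup\{X\})-S(\SX_n)]^2 .
\end{equation}

Let $\kappa(r)$ equal $(1+r)^{m(1-q)}$, $\log(2+r)$ or $1$, according as $q<1$, $q=1$ or $q>1$. We shall refer to the tail condition
\begin{equation}\label{M}
\Ex\kappa^2(\|X\|)<\infty .
\end{equation}
It follows from (C), because $r_t(x)\ge\|x\|-C$ for fixed $t$. It also follows from $T_{N,k}\in L_2$ for one $N\ge k+2$. Indeed, when $q\le1$, the other observations are fixed and $\|X_N\|$ is large, only the last summand of \eqref{T} depends on $X_N$, and it is of order $\kappa(\|X_N\|)$.

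\begin{lemma}\label{L:beta}
Let $\SY$ be a sample of size $n'$ from $\mu$, fix $x$, and put $U_j=\mu[\SB(x,\rho_j(x,\SY))]$. Then $U_1,\dots,U_{n'}$ are the order statistics of $n'$ independent uniform variables, and $z_j(x,\SY)=nU_j/f_{U_j}(x)$ almost surely.
\end{lemma}

\begin{proof}
The variable $\|X-x\|$ has the continuous distribution function $r\mapsto\mu[\SB(x,r)]$ and the quantile function $t\mapsto r_t(x)$.
\end{proof}

Cover $\RR^m$ by $\gamma=\gamma(m)$ closed cones $\mathcal K_l$ with apex $0$ and nonempty interior, such that two vectors in one cone make an angle less than $\pi/3$. For $x\notin\SY$ and $|\SY|>k$, let
\[
\SA(x,\SY)=\{y\in\SY:\|y-x\|\le\rho_k(y,\SY)\}.
\]
Only points of this set can have $\rho_1,\dots,\rho_k$ changed by the addition of $x$. Let $R=R(x,\SY)\in(0,\infty]$ be the least $r$ such that every $(x+\mathcal K_l)\cap\SB(x,r)$ contains at least $k+1$ points of $\SY$. When the set is not indicated, it is $\SX_n$.

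\begin{lemma}\label{L:cones}
The set $\SA(x,\SY)$ has at most $\gamma k$ elements and lies in $\SB(x,R)$. For $y\in\SA(x,\SY)$,
\[
\rho_k(x,\SY)/2\le\rho_k(y,\SY\cup\{x\})\le\rho_k(y,\SY)\le2R .
\]
\end{lemma}

\begin{proof}
If $u,v$ lie in one cone and $0<\|u\|\le\|v\|$, then $\|u-v\|<\|v\|$. A point $y\in x+\mathcal K_l$ is therefore outside $\SA(x,\SY)$ once $k$ other points of that cone are at least as close to $x$. This proves the first assertion. For $y\in\SA(x,\SY)$ we have $\rho_k(y,\SY\cup\{x\})=\max\{\rho_{k-1}(y,\SY),\|y-x\|\}$. The ball of this radius about $y$ contains $x$ and $k$ points of $\SY$, counting $y$, which gives the lower bound. The upper bound holds for every $y\in\SB(x,R)$, since this ball contains $k+1$ points of $\SY$.
\end{proof}

For a function $\psi$ put $S_\psi(\SY)=\sum_{y\in\SY}\psi(z_k(y,\SY))$ and $\Delta_\psi(x,\SY)=S_\psi(\SY\cup\{x\})-S_\psi(\SY)$. Then
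\begin{equation}\label{Delta}
\Delta_\psi(x)=\psi(z_k(x))+\sum_{y\in\SA(x)}\bigl[\psi(z_k(y,\SX_n\cup\{x\}))-\psi(z_k(y))\bigr],
\end{equation}
and this is determined by the points in $\SB(x,3R)$. We omit $\psi$ when $\psi=g_k$, so that $NT_{N,k}=S(\SX_N)$. Let $\Delta^*(x)$ be the sum of the absolute values of all the values of $g_k$ occurring in \eqref{Delta}. For fixed $k$, Lemma~\ref{L:cones} and the monotonicity of $\varphi$ give
\begin{equation}\label{env}
|\Delta(x)|\le\Delta^*(x)\le C\Bigl[1+|\varphi(z_k(x))|+\sum_{y\in\SA(x)}|\varphi(z_k(y))|\Bigr].
\end{equation}

\begin{lemma}\label{L:ui}
Assume \textup{(C)}. Let $j=j_N\le k=k_N$ be positive integers with $j>2(q-1)$, $k/j$ bounded and $k=o(N)$. Put $Y(x)=|\varphi(z_j(x)/j)|$. Then $Y(X)$ and $k^{-1}\sum_{y\in\SA(X)}Y(y)$ are s.u.i.
\end{lemma}

\begin{proof}
Consider the point $X$ and a sample of size $n$ or $n-1$, with the corresponding $Y$, $U_j$ and $U_k$. Let $\Omega=1+nU_k/k$. We first show that
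\begin{equation}\label{ui}
\lim_{A\to\infty}\limsup_N\Ex[\Omega Y^2;Y>A]=0 .
\end{equation}
By Lemma~\ref{L:beta}, $(U_j,U_k)$ is independent of $X$, and $Y\le\Lambda(1+|a_{U_j}(X)|)$ with $\Lambda=1+|\varphi(nU_j/j)|$. The formula for beta moments shows that $\Omega$ has bounded moments of all orders and, as $j>2(q-1)$, that $\Lambda$ has a bounded moment of some order above two. Given $\varepsilon>0$, (C) provides $t_0$ and $A_0$ such that
\[
\Ex[(1+|a_t(X)|)^2;\,1+|a_t(X)|>A_0]\le\varepsilon,\qquad t\le t_0 .
\]
The event $\{U_j\le t_0\}$ thus contributes at most $\varepsilon\Ex[\Omega\Lambda^2]+A_0^2\Ex[\Omega\Lambda^2;\Lambda>A/A_0]$ to \eqref{ui}. This is at most $C\varepsilon$ for large $A$.

On $\{U_j>t_0\}$ we have $\Omega\Lambda^2\le N^C$. The density of $U_j$ is uniformly exponentially small on $(t_0,1)$, since $j=o(N)$. For $t>t_0$, the inequalities $r_{t_0}(x)\le r_t(x)\le\|x\|+r_t(0)$ give
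\[
|a_t(x)|\le C\bigl[|a_{t_0}(x)|+\kappa(\|x\|)+\kappa(r_t(0))\bigr].
\]
As $\int_0^1\kappa^2(r_t(0))\,dt=\Ex\kappa^2(\|X\|)$, we get
\begin{equation}\label{larget}
\int_{t_0}^1\Ex a_t^2(X)\,dt<\infty ,
\end{equation}
and \eqref{ui} follows. In particular $Y(X)$ is s.u.i.

The average over $\SA(X)$ exceeds $\gamma A$ by at most $k^{-1}\sum_{y\in\SA(X)}Y(y)\ind\{Y(y)>A\}$. By the Cauchy--Schwarz inequality and symmetry, the second moment of this quantity is at most
\[
(\gamma n/k)\,\Ex\bigl[Y^2(X_1);\,Y(X_1)>A,\ \|X-X_1\|\le\rho_k(X_1,\SX_n)\bigr].
\]
Integration over $X$ replaces the last condition by the factor $U_k$ of the point $X_1$, and \eqref{ui} applies.
\end{proof}

In the next two lemmas $k$ is fixed, $q<1+k/2$, and (C) is not assumed. For $c>0$ let $\SG_c$ be the set of regular $x$ with $\|x\|\le1/c$ such that
\[
\mu[\SB(x,r)]\le r^m/c\quad\text{for all }r,\qquad
\mu[(x+\mathcal K_l)\cap\SB(x,r)]\ge cr^m\quad\text{for all }l\text{ and }r\le c .
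\]
These sets increase to the set of all regular points as $c\downarrow0$. Put $\tilde\Delta(x)=\Delta(x)\ind\{nR^m\le\sqrt n\}$.

\begin{lemma}\label{L:good}
There is $\eta>0$ such that, for each $c$, all large $N$ and all $x\in\SG_c$,
\[
\Pr(nR^m>\sqrt n)\le Ce^{-\sqrt n/C},\qquad\Ex|\tilde\Delta(x)|^{2+\eta}\le C .
\]
Under \eqref{M}, moreover, $\sup_{x\in\SG_c}\Ex[\Delta(x)-\tilde\Delta(x)]^2\to0$.
\end{lemma}

\begin{proof}
Binomial tail bounds give $\Pr(z_k(x)<u)\le Cu^k$ for all $u$, and $\Pr(nR^m>u)\le Ce^{-u/C}$ for $u\le\sqrt n$. By Lemma~\ref{L:cones}, all arguments of $g_k$ in \eqref{Delta} lie between $2^{-m}z_k(x)$ and $2^mnV_mR^m$. The first two claims follow, with any $\eta$ such that $(2+\eta)(q-1)<k$.

Bounding distances by the diameter of the sample instead gives
\[
|\Delta(x)|\le C|\varphi(z_k(x)\wedge1)|+N^C\sum_{i\le n}\kappa(\|X_i\|).
\]
The first term has a bounded moment of order $2+\eta$, so its contribution on $\{nR^m>\sqrt n\}$ vanishes. Removing $X_i$ can only increase $R$. By independence, $\Ex[\kappa^2(\|X_i\|);nR^m>\sqrt n]\le Ce^{-\sqrt n/C}$, which disposes of the second term.
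\end{proof}

Let $W_i(x)=\Ex[\Delta_\psi(x)\mid X_1,\dots,X_i]$, and let $J$ be uniform on $\{0,\dots,n\}$ and independent of everything else.

\begin{lemma}\label{L:limit}
\textup{(i)} For regular $x\ne x'$, the pair $(\Delta(x),\Delta(x'))$ converges in distribution to a pair of independent variables with means $\ell(x)$ and $\ell(x')$. Also $0<\chi<\infty$.

\textup{(ii)} Let $\psi$ be bounded, or let $\psi=g_k$ and assume \eqref{M}. If $S_\psi(\SX_N)\in L_2$, then
\begin{equation}\label{rep}
N^{-1}\var S_\psi(\SX_N)=\tfrac12\Ex[W_J(X)-W_J(X')]^2 .
\end{equation}
In any case $W_J(X)-W_J(X')$ converges in distribution. For $\psi=g_k$ the limit has second moment $2\sigma^2$.
\end{lemma}

\begin{proof}
Fix regular $x\ne x'$ and let $i/n\to s$. Magnify the sample by $n^{1/m}$ about $x$ and about $x'$, and restrict it to a fixed ball in each picture. An observation appears in the pictures with probability $O(1/n)$. Hence the part of $\{X_1,\dots,X_i\}$ that appears is within $O(1/n)$, in total variation, of a Poisson process. Its intensity near $x$ is $(i/n)f(x+n^{-1/m}u)$, which tends to $sf(x)$ in $L_1$ on the ball. The same holds near $x'$, and for $\{X_{i+1},\dots,X_n\}$ with $1-s$ in place of $s$.

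Take independent marked Poisson processes with intensities $f(x)$ and $f(x')$. We can thus couple the first subsample with their points of mark at most $s$ and, independently, the second subsample with their other points, so that they agree on balls of slowly increasing radius with probability tending to one. The radius $R$ is finite for a Poisson process. Therefore, with probability tending to one, $\Delta_\psi(x)$ and $\Delta_\psi(x')$ equal the corresponding costs for the two Poisson processes. For $\psi=g_k$, scaling identifies the cost at $x$ with $a(x)D$ if $q\ne1$ and with $a(x)+D$ if $q=1$. Lemma~\ref{L:good} and Fatou's lemma give $D\in L_2$, so $\chi<\infty$.

Let $G$ be a gamma variable of shape $k$. The first term of $D$ has mean $\Ex g_k(G)$, which is $1$ if $q\ne1$ and $0$ if $q=1$. The term of $y\in\SP$ is minus the integral of $g_k'(u)$ over those $u>V_m\|y\|^m$ for which the ball of volume $u$ about $y$ contains exactly $k-1$ other points. By the Mecke formula, the expected sum of these terms is
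\[
-\int_0^\infty u\,\frac{e^{-u}u^{k-1}}{(k-1)!}\,g_k'(u)\,du=-\Ex[Gg_k'(G)].
\]
Hence $\Ex D=q$ if $q\ne1$ and $\Ex D=-1$ if $q=1$, which gives the stated means.

The variable $D$ is not constant. For $q>1$ it is at least its first term, which is unbounded. For $q\le1$, consider the event that $\SB(0,1)$ contains exactly $k$ points and $\SB(0,r)$ contains no others. There $D\le(k+1)g_k(2^mV_m)-kg_k((r-1)^mV_m)$, which tends to $-\infty$ as $r\to\infty$. Since $\Ex(D\mid\SP_s)\to D$ in $L_2$ as $s\uparrow1$, we obtain $\chi>0$.

For (ii), expand $S_\psi(\SX_N)$ in martingale differences by revealing one observation at a time. By symmetry, the $(i+1)$th difference has second moment $\frac12\Ex[W_i(X)-W_i(X')]^2$, which proves \eqref{rep}. Under our hypotheses, Lemma~\ref{L:good} shows that $\Delta_\psi(x)$ is uniformly integrable for regular $x$. In the coupling it therefore approaches the Poisson cost in $L_1$. Since the two subsamples were coupled independently, $W_i(x)$ approaches in $L_1$ the conditional mean of that cost given the points of mark at most $s$. Write $J=\lfloor Ns\rfloor$ with $s$ uniform, and integrate over $(s,x,x')$ to obtain convergence in distribution. For $\psi=g_k$ and given $s$, the limit is the difference of two independent copies of $a(X)\Ex(D\mid\SP_s)$, or of $a(X)+\Ex(D\mid\SP_s)$ if $q=1$, with $X$ independent of $\SP$. Its second moment, integrated over $s$, is $2\sigma^2$. This includes the case $\sigma^2=\infty$.
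\end{proof}

\subsection{Proof of Proposition \ref{P:C}}

We use the maximal inequality \cite[Theorem 2.19]{Mattila}. For Radon measures $\alpha,\alpha'$ on $\RR^m$, the function $M_\alpha\alpha'(x)=\sup_r\alpha'[\SB(x,r)]/\alpha[\SB(x,r)]$ satisfies $\alpha\{M_\alpha\alpha'>u\}\le C\alpha'(\RR^m)/u$, and $h\mapsto M_\alpha(|h|\alpha)$ is bounded on $L_p(\alpha)$ for $p>1$. Let $f^*$ be the maximal function of $\mu$ with respect to Lebesgue measure, so that $f_t\le f^*$. To prove (C) it suffices to dominate $\sup_{t\le1/2}|a_t|$ in $L_2(\mu)$.

(i) We have $\int(f^*)^{2q-2}f\le\int(f^*)^{2q-1}\le CI_{2q-1}$. The converse is part of (C).

(ii) Necessity follows from \eqref{M}. For sufficiency,
\[
\mu\{f^*>u\}\le\mu\{f>\sqrt u\}+\sqrt u\,\mathrm{Leb}\{f^*>u\}\le\mu\{f>\sqrt u\}+Cu^{-1/2},
\]
so $\log_+f^*\in L_2(\mu)$. For the other direction, let $\alpha'(dy)=(1+\|y\|)^{-m-\delta}dy$ with $\delta>0$. If $t\le1/2$, then $r_t(x)\le\|x\|+r_{1/2}(0)$, so that $1+\|y\|\le C(1+\|x\|)$ on $\SB(x,r_t(x))$. Hence
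\begin{equation}\label{max}
1/f_t(x)\le C(1+\|x\|)^{m+\delta}M_\mu\alpha'(x).
\end{equation}
The last factor has finite $\mu$-moments of all orders below one. This completes (ii).

(iii) Put $b=2(1-q)<1$ and take $b<p<1$. By H\"older's inequality, the $b$th power of the right-hand side of \eqref{max} is integrable if $\|X\|$ has a moment of order $b(m+\delta)p/(p-b)$. Let $\delta\downarrow0$ and $p\uparrow1$.

(iv) By convexity, the support fills a fixed fraction of each ball centered in it whose radius is at most its diameter. Thus $f_t$ is bounded below.

\subsection{Proof of Theorem \ref{Th:clt}}

By Lemma~\ref{L:ui} with $j=k$ and \eqref{env}, $T_{N,k}\in L_2$ for large $N$ and $\Delta^*(X)$ is s.u.i. So is $W_J(X)-W_J(X')$, and Lemma~\ref{L:limit} gives $N\var T_{N,k}\to\sigma^2>0$.

Let $\psi_A=\max\{-A,\min(g_k,A)\}$. Since $|\Delta_{\psi_A}|\le(2\gamma k+1)A$, the same lemma shows that $N^{-1}\var S_{\psi_A}(\SX_N)$ has a limit $\sigma_A^2$. By \eqref{ES},
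\begin{equation}\label{trunc}
\limsup_NN^{-1}\var S_{g_k-\psi_A}(\SX_N)\le\limsup_N\Ex[\Delta^*(X)^2;\Delta^*(X)>A]\to0,\qquad A\to\infty .
\end{equation}
In particular $\sigma_A\to\sigma$.

We use the following case of Theorem 3.4 of Chatterjee \cite{Ch08}. Let $m$, $k$ and $A$ be fixed, let the observations be i.i.d.\ with a density, and let $\xi_{N,i}$ be functions of $X_i$ and its $k$ nearest neighbors with $|\xi_{N,i}|\le A$. If $\liminf N^{-1}\var\sum_i\xi_{N,i}>0$, then the standardized sum tends in distribution to $\SN(0,1)$. For large $A$ this shows that $N^{-1/2}S_{\psi_A}(\SX_N)$, once centered, tends to $\SN(0,\sigma_A^2)$. Letting $A\to\infty$ and using \eqref{trunc} proves the theorem.

\subsection{Proof of Theorem \ref{Th:nec}}

\emph{Part} (i). If \eqref{M} fails, all variances with $N\ge k+2$ are infinite. Otherwise apply Fatou's lemma to \eqref{rep}.

\medskip
\emph{Part} (ii). The hypothesis implies $a\in L_2(\mu)$ and \eqref{M}. For $q\ge1$ this is (C), by Proposition~\ref{P:C}. Let $q<1$.

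\emph{Step 1: uniform integrability of the conditional cost.} By Lemma~\ref{L:limit}, $W_J(X)-W_J(X')$ converges in distribution together with its second moment, so it is s.u.i. Choose $c$ with $\mu(\SG_c)>0$. By Lemma~\ref{L:good}, $W_J(X')\ind\{X'\in\SG_c\}$ is s.u.i., and hence so is $W_J(X)\ind\{X'\in\SG_c\}$. Since $X'$ is independent of $W_J(X)$, the latter is s.u.i. By Jensen's inequality, $\Ex(|W_i(X)|-A)_+^2$ is nondecreasing in $i$. Therefore
\begin{equation}\label{Wui}
\lim_{A\to\infty}\limsup_N\max_{i\le N/2}\Ex(|W_i(X)|-A)_+^2=0 .
\end{equation}

\emph{Step 2: insertion of a cluster.} Fix an integer $M\ge2$ with $4(k+1)(2^m/M)^{1-q}\le1/2$. Put $\tau=1/(Mn)$ and $b=\lfloor n/4\rfloor$. Independently of the sample, draw $Z_0$ from $\mu$, and then draw $Z_1,\dots,Z_k$ independently from $\mu$ conditioned on the ball $B=\SB(Z_0,r_\tau(Z_0))$.

Add $Z_1,\dots,Z_k$ to $\SX_n\cup\{Z_0\}$. The terms of $S$ that belong to $\SX_n$ do not increase, and each $Z_j$ acquires $k$ neighbors within distance $2r_\tau(Z_0)$. Thus
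\begin{equation}\label{plant}
g_k(z_k(Z_0))\le(k+1)c_k(2^m/M)^{1-q}a_\tau(Z_0)-\sum_{j=1}^k\Delta(Z_j,\SX_n\cup\{Z_0,\dots,Z_{j-1}\}).
\end{equation}
Let $W^{(j)}$ be the conditional mean of the $j$th term of the sum, given $Z_0,\dots,Z_j$ and $X_1,\dots,X_b$. Let $E$ be the event that none of $X_1,\dots,X_b$ lies in $B$. We claim that $\ind_EW^{(j)}$ is s.u.i.

Apart from the factor $[n/(n+j)]^{1-q}$, $W^{(j)}$ is the function $W_{b+j}$ for a sample of size $n+j$. It is evaluated at $x=Z_j$, with the revealed points $\SY=\{Z_0,\dots,Z_{j-1},X_1,\dots,X_b\}$. Compare the law of $(x,\SY)$, restricted to $E$, with the law of an independent point and an i.i.d.\ set of size $b+j$. The density of the first with respect to the second is $\tau^{-j}b!/(b+j)!$ times the number of admissible choices of $(Z_0,\dots,Z_{j-1})$ in $\SY$. If $y$ is an admissible choice of $Z_0$, then $\SB(y,r_\tau(y))$ contains $x$ and exactly $j-1<k$ other points of $\SY$. Hence $y\in\SA(x,\SY)$, and $y$ determines $Z_1,\dots,Z_{j-1}$ up to order. By Lemma~\ref{L:cones}, the density is at most $\gamma k!\,(\tau b)^{-j}\le C$. The claim now follows from \eqref{Wui}.

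\emph{Step 3: iteration.} Given $Z_0$, the ball $\SB(Z_0,r_{1/n}(Z_0))$ contains no point of $\SX_n$ with probability $(1-1/n)^n\ge1/4$. In that case $E$ occurs and $g_k(z_k(Z_0))\ge c_ka_{1/n}(Z_0)$. Multiply \eqref{plant} by $\ind_E$ and condition on $Z_0$. For all large $n$ we obtain, $\mu$-almost everywhere,
\[
a_{1/n}\le\tfrac12a_{1/(Mn)}+K_n,\qquad K_n(Z_0)=\frac4{c_k}\sum_{j=1}^k\Ex\bigl[\ind_E|W^{(j)}|\bigm|Z_0\bigr],
\]
and $K_n$ is s.u.i. Since $a_t(x)$ has a finite limit at regular points, iteration gives
\[
a_{1/n}\le\sum_{l\ge0}2^{-l}K_{M^ln}.
\]
By convexity of $u\mapsto(u-A)_+^2$, the right-hand side is s.u.i. Finally, $0\le a_t\le2^{1-q}a_{1/n}$ for $1/(n+1)<t\le1/n$. Together with the almost everywhere convergence of $a_t$, this proves (C).

\medskip
\emph{Part} (iii). We work along the given subsequence. Put $Z=N^{-1/2}[S(\SX_n)-Nb_N]$. Then $Z+N^{-1/2}\Delta(X)$ is tight by hypothesis, and $\Delta(X)$ is tight by Lemma~\ref{L:limit}(i). So $Z$ is tight. With $F=\tanh$, we may pass to a further subsequence along which $\Ex F'(Z)\to\delta>0$. Define
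\[
h_N(x)=\sqrt N\,\Ex\bigl[F(Z+N^{-1/2}\Delta(x))-F(Z)\bigr].
\]
The first inequality in \eqref{ES}, applied to $F(\sqrt N(T_{N,k}-b_N))$, gives $\var h_N(X)\le1$. For regular $x$, Taylor's formula and Lemma~\ref{L:good} give
\[
h_N(x)=\Ex F'(Z)\,\Ex\tilde\Delta(x)+v_N(x)+o(1),\qquad v_N(x)=\operatorname{cov}(F'(Z),\tilde\Delta(x)).
\]
By Lemmas~\ref{L:good} and \ref{L:limit}(i), $\Ex\tilde\Delta(x)\to\ell(x)$. By the same lemmas, $v_N(x)$ and $\operatorname{cov}(\tilde\Delta(x),\tilde\Delta(x'))$ are bounded for $x,x'\in\SG_c$, and the latter tends to zero for $x\ne x'$. Hence
\[
\int_{\SG_c}v_N^2\,d\mu=\operatorname{cov}\Bigl(F'(Z),\int_{\SG_c}v_N\tilde\Delta\,d\mu\Bigr)
\le C\Bigl[\iint_{\SG_c^2}|\operatorname{cov}(\tilde\Delta(x),\tilde\Delta(x'))|\,d\mu\,d\mu\Bigr]^{1/2}\to0 .
\]
It follows that $h_N\to\delta\ell$ in $\mu$-probability. Fatou's lemma yields $\delta^2\Ex[\ell(X)-\ell(X')]^2\le2$. Thus $\ell\in L_2(\mu)$, and $a\in L_2(\mu)$ since $q\ne0$.

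\subsection{Proof of Theorem \ref{Th:eff}}

Let $S^w(\SY)=\sum_jw_j\sum_{y\in\SY}g_j(z_j(y,\SY))$ and $\Delta^w(x)=S^w(\SX_n\cup\{x\})-S^w(\SX_n)$. Then $NT_N^w=S^w(\SX_N)$, which is square integrable for large $N$ by Lemma~\ref{L:ui}. Apply the second inequality in \eqref{ES} to $S^w(\SY)-\sum_{y\in\SY}\ell(y)$. It then suffices to prove that $\Delta^w(X)\to\ell(X)$ in $L_2$.

Up to a bounded additive constant, $g_j(z)=e_j\varphi(z/k)$, where $e_j=k^{1-q}c_j=(j/k)^{q-1}(1+o(1))$ uniformly in $k/L\le j\le k$. Put $u_j(y)=z_j(y)/k$ and $v(y)=nV_m\|y-x\|^m/k$. The addition of $x$ replaces $u_j(y)$ by the median of $u_{j-1}(y)$, $v(y)$ and $u_j(y)$. Therefore
\begin{equation}\label{Q}
\Delta^w(x)=\sum_jw_jg_j(z_j(x))-\sum_{y\in\SX_n}Q(y),\qquad
Q(y)=\sum_jw_je_j\int_{u_{j-1}(y)}^{u_j(y)}\ind\{u>v(y)\}\varphi'(u)\,du .
\end{equation}
We have $Q(y)=0$ outside $\SA(x)$. The intervals of integration are disjoint and $|w_j|\le L/k$, so
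\[
|Q(y)|\le Ck^{-1}\bigl|\varphi(u_k(y))-\varphi(u_{j_0}(y))\bigr|,\qquad j_0=\lceil k/L\rceil-1 .
\]
Similarly, the first sum in \eqref{Q} is at most $C[1+|\varphi(u_k(x))|+|\varphi(u_{j_0}(x))|]$ in absolute value. Lemma~\ref{L:ui}, with $j=j_0$ and $j=k$, shows that $\Delta^w(X)$ is s.u.i. It remains to prove that $\Delta^w(x)\to\ell(x)$ in probability for each regular $x$.

Let $\lambda=f(x)$ and $t_j=j/(k\lambda)$. Magnify the sample by $(n/k)^{1/m}$ about $x$. The number of points in a fixed ball, divided by $k$, has variance tending to zero and mean tending to $\lambda$ times the volume. By approximation from inside and outside with finitely many balls, the convergence in probability is uniform over balls in a bounded region. Hence there are a constant $K>1/\lambda$ and events of probability tending to one on which the following hold:
\begin{itemize}
\item[(a)] $nV_mR^m\le Kk$, so that $Q(y)=0$ unless $v(y)\le K$;
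\item[(b)] $u_j(y)=t_j+o(1)$, uniformly in $j\le k$ and in $y\in\SX_n\cup\{x\}$ with $v(y)\le K$;
\item[(c)] $\#\{y\in\SX_n:v(y)<u\}=k\lambda u+o(k)$, uniformly in $u\le K$.
\end{itemize}
By (b), the first sum in \eqref{Q} tends to $a(x)$.

The coefficients $B_j(y)=kw_je_j\varphi'(t_j)\ind\{v(y)<t_j\}$ are bounded, nonrandom functions of $y$. By (b), the indicator in \eqref{Q} can differ from the one in $B_j(y)$ only for $u$ within $o(1)$ of $v(y)$. Thus, uniformly over $v(y)\le K$,
\[
kQ(y)=\sum_jB_j(y)[u_j(y)-u_{j-1}(y)]+o(1).
\]
Let $E_j(y)$ be $n$ times the $\mu$-mass of the annulus about $y$ with radii $\rho_{j-1}(y,\SX_n)$ and $\rho_j(y,\SX_n)$. These annuli are disjoint and, for $j\le k$, lie in $\SB(x,C(k/n)^{1/m})$. Since $x$ is a Lebesgue point,
\[
\sum_{j\le k}\Bigl|u_j(y)-u_{j-1}(y)-\frac{E_j(y)}{k\lambda}\Bigr|\le\frac nk\int_{\SB(x,C(k/n)^{1/m})}|1-f/\lambda|=o(1).
\]
There are $O(k)$ relevant points by (c), so
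\[
\sum_{y\in\SX_n}Q(y)=\frac1{k^2\lambda}\sum_{i=1}^n\sum_jB_j(X_i)E_j(X_i)+o_{\mathrm p}(1).
\]
By Lemma~\ref{L:beta}, conditionally on $X_i$, the $E_j(X_i)/n$ are spacings of $n-1$ independent uniform points. Hence $\sum_jB_j(X_i)[E_j(X_i)-1]$ has conditional mean zero and conditional variance at most $\sum_jB_j^2(X_i)\le Ck$. It vanishes unless $v(X_i)\le K$, an event of probability $O(k/n)$. Replacing every $E_j$ by $1$ in the last display therefore makes an error of order $k^{-1/2}$ in $L_1$. Using (c) once more,
\[
\sum_{y\in\SX_n}Q(y)=\sum_jw_je_jt_j\varphi'(t_j)+o_{\mathrm p}(1).
\]
Uniformly in $k/L\le j\le k$, the product $e_jt_j\varphi'(t_j)$ tends to $(1-q)a(x)$ if $q\ne1$ and equals $1$ if $q=1$. Hence $\Delta^w(x)\to\ell(x)$ in probability.

\subsection{Proof of Theorem \ref{Th:fail}}

Choose $N_1<N_2<\cdots$ so that $k_l=k_{N_l}\ge4^l$ and $h_l=k_l/(N_l-1)\le2^{-l-2}$. The $l$th \emph{group} consists of $\lfloor2^{-l-1}/h_l\rfloor$ adjacent intervals of length $5h_l$. The middle fifth of each interval is called a \emph{tooth}. The teeth of group $l$ have total length between $2^{-l-2}$ and $2^{-l-1}$. Place the groups side by side, and adjoin an interval $\mathcal I$ such that $\mathcal I$ and all the teeth have total length one. Let $f$ be the indicator of their union. Then $\mathcal I$ has length at least $1/2$, and the support has diameter at most $4$. Let $N=N_l$ and $k=k_l$.

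Take $x$ in a tooth of group $l$. Then $\mu[\SB(x,r)]\ge r/10$ for $r\le2^{-l-1}$, and so $\mu[\SB(x,r)]\ge2^{-l}r/C$ for $r\le4$. By Lemma~\ref{L:beta}, the first term of \eqref{Delta} has mean at most $Cl$. All other terms are nonpositive. With probability at least $1/(C\sqrt k)$, the tooth contains exactly $k$ points of $\SX_n$. In that case the addition of $x$ reduces the $k$th neighbor distance of each of them from at least $2h_l$ to at most $h_l$. Therefore
\begin{equation}\label{tooth}
\Ex\Delta(x)\le Cl-\sqrt k/C .
\end{equation}

Next let $\mathcal I_0$ be the middle third of $\mathcal I$. As $f\le1$, the first term of \eqref{Delta} has mean at least $-C$. Integration of the remaining terms over $x\in\mathcal I_0$ gives
\[
\int_{\mathcal I_0}\Ex\Delta(x)\,dx\ge-C-n\Ex\Bigl[U_k\log\frac{z_k(X_1)}{z_{k-1}(X_1)};\ \SB(X_1,\rho_k(X_1,\SX_n))\cap\mathcal I_0\ne\varnothing\Bigr],
\]
where the $U_j$ are those of the point $X_1$. If the ball lies in $\mathcal I$, the ratio equals $U_k/U_{k-1}$, and $n\Ex[U_k\log(U_k/U_{k-1})]=k/(k-1)$. Otherwise $U_k\ge1/6$, which has exponentially small probability, and the ratio is at most $8/U_{k-1}$. This case is negligible by the Cauchy--Schwarz inequality. So the average of $\Ex\Delta(x)$ over $\mathcal I_0$ is at least $-C$. Comparing this with \eqref{tooth} and using the first inequality in \eqref{ES}, we obtain $N\var\hat H_{N,k,1}\ge2^{-l}k_l/C$ for large $l$. This tends to infinity.

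\subsection{Proofs of the corollaries}

\emph{Corollary \ref{C:iff}.} Combine Proposition~\ref{P:C} with Theorems~\ref{Th:clt} and \ref{Th:nec}, and recall that the variance is infinite when \eqref{M} fails.

\medskip
\emph{Corollary \ref{C:stud}.} Let $\psi$ be bounded and continuous. By \eqref{ES}, $N^{-1}S_\psi(\SX_N)$ has variance $O(1/N)$. By Lemma~\ref{L:beta}, its mean tends to $\Ex\psi(G/f(X))$, where $G$ is gamma of shape $k$ and independent of $X$. Truncation and Lemma~\ref{L:ui} extend the convergence in $L_1$ to $\psi=g_k$ and $\psi=g_k^2$. The first limit is $\theta$. The second is $c_k^2I_{2q-1}\Gamma(k+2-2q)/\Gamma(k)$ if $q\ne1$, and $\Ex\log^2f(X)+\Psi'(k)$ if $q=1$. The assertions follow.

\medskip
\emph{Corollary \ref{C:center}.} Let $U_j$ have the beta law with parameters $j$ and $N-j$. Lemma~\ref{L:beta} gives
\[
\Ex T_{N,j}=c_j\Ex[(nU_j)^{1-q}\Theta(U_j)],
\]
with the additional term $\log n-\Psi(N)=O(1/N)$ when $q=1$. By \eqref{larget}, values $U_j>t_0$ contribute an exponentially small amount. For $b\ge0$,
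\[
c_j\Ex[(nU_j)^{1-q}U_j^b]=\frac{\Gamma(j+1-q+b)}{\Gamma(j+1-q)}\cdot\frac{n^{1-q}\Gamma(N)}{\Gamma(N+1-q+b)} .
\]
This is $1+O(1/N)$ for $b=0$ and $O((j/N)^b)$ in general, which settles the case $p=0$.

For general $p$, impose on weights supported in $k/2<j\le k$ the constraints
\[
\sum_jw_j=1,\qquad\sum_jw_j\,\frac{\Gamma(j+1-q+\beta_l)}{k^{\beta_l}\Gamma(j+1-q)}=0,\quad1\le l\le p .
\]
The Gram matrix of these constraints, divided by $k$, converges to that of $1,s^{\beta_1},\dots,s^{\beta_p}$ in $L_2[1/2,1]$, which is invertible. For large $k$, the solution of least Euclidean norm therefore satisfies $|w_j|\le L/k$. The bias of $T^w_N$ is then $O((k/N)^\beta+1/N)=o(N^{-1/2})$, and Theorem~\ref{Th:eff} applies.

\medskip
\emph{Corollary \ref{C:student}.} Condition (C) follows from Proposition~\ref{P:C}. Center $f$ at the origin. Put $s(x)=(1+\|x\|)^{-1}$ in the normal case and $s(x)=(1+\|x\|)/2$ in the Student case. On the unit ball, the functions $u\mapsto f(x+s(x)u)/f(x)$ are bounded above and away from zero and have bounded derivatives of each order, uniformly in $x$. Let $\tau(x)=V_mf(x)s^m(x)$, which is bounded, and let $\varepsilon=t/\tau(x)$ with $t\le1/2$.

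Suppose first that $\varepsilon\le\varepsilon_0$, a small constant. Then $r=r_t(x)/s(x)\le1$ and $\varepsilon=r^mf_t(x)/f(x)$. Odd Taylor terms integrate to zero over a ball, so $f_t(x)/f(x)$ is a polynomial of degree $p$ in $r^2$, with constant term one and bounded coefficients, plus $O(r^{2p+2})$. Successive substitution of $r^2=(\varepsilon f/f_t)^{2/m}$ gives
\begin{equation}\label{pointwise}
\Bigl|a_t(x)-a(x)-f^{q-1}(x)\sum_{l=1}^p\alpha_l(x)\varepsilon^{2l/m}\Bigr|\le C[1+f^{q-1}(x)]\,\varepsilon^\beta ,
\end{equation}
with bounded functions $\alpha_l$, for any $\beta$ with $1/2<\beta\le2(p+1)/m$.

Suppose next that $\varepsilon>\varepsilon_0$. Then $r_t(x)\ge s(x)/C$, so $f_t(x)\le C\varepsilon f(x)$. The convex set $\{f\ge f(x)/2\}$ contains $x$ and a ball of radius $(1+\|x\|)/C$ about the origin. Since $r_t(x)\le C(1+\|x\|)$, this set fills a fixed fraction of $\SB(x,r_t(x))$, and $f_t(x)\ge f(x)/C$. These bounds, together with $f_t\le\sup f$ when $q>1$, show that \eqref{pointwise} holds in this case too.

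Integration of \eqref{pointwise} yields \eqref{expansion} provided that $\int(f+f^q)\tau^{-\beta}<\infty$. In the normal case this holds for $\beta<\min(1,q)$. In the Student case $\tau(x)$ is of order $(1+\|x\|)^{-\nu}$, and it holds for $\beta<1$ with $\beta\nu<q(m+\nu)-m$. In both cases $I_{2q-1}<\infty$ allows a choice $\beta>1/2$.

\end{document}
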